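\documentclass{scrartcl}
\KOMAoptions{paper=letter}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\es}{\mathit{ES}}
\newcommand{\br}{\mathit{BR}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\title{Equilibrium Play With Ties and Many Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brandl and Brandt showed that two conditions on sets of plausible actions, inheritance and rationality, characterize equilibrium supports in generic two-player zero-sum games.
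We remove the genericity assumption and the restriction to two players.
In a zero-sum polymatrix game with any number of players, the two conditions, with rationality referring to a shared belief, determine a unique solution if and only if every subgame has a unique equilibrium.
This holds for almost all payoffs.
To cover the remaining games, it suffices to ask that the belief assign positive probability to every plausible action.
On the class of all zero-sum polymatrix games, inheritance and this cautious form of rationality characterize the essential set, that is, the set of actions played in some equilibrium.
The domain is maximal: if a class is closed under subgames, cloning, and bilateral transfers and contains a game that is not strategically equivalent to a zero-sum polymatrix game, then inheritance and rationality are incompatible on it.
The characterization also holds for symmetric and for continuous two-player zero-sum games.
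\end{abstract}

\section{Introduction}

Many zero-sum games of interest have ties.
Games that end in a win, a loss, or a draw have few distinct payoffs, and so do games derived from majority comparisons.
Such games can have a continuum of equilibria with different supports.
Other competitive situations involve more than two players who interact in pairs.
The resulting zero-sum polymatrix games share much of the structure of matrix games \citep{CaDa11,CCDP16}.
It is natural to ask whether the arguments for equilibrium play in generic matrix games reach these cases.

This paper answers the question for a recent argument of \citet{BrBr26}.
They study solution concepts that mark some actions of every subgame as plausible.
\emph{Rationality} says that a single belief makes all plausible actions of a player optimal.
\emph{Inheritance} says that deleting implausible actions never turns a plausible action into an implausible one.
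Their main theorem states that, in a generic two-player zero-sum game, the only solution concept with both properties returns the support of the unique equilibrium of each subgame.
They also point out that an extension to more players would need the players' conjectures to agree and to be independent.

We keep inheritance as it is and let rationality refer to one belief about each player, shared by that player's opponents.
For two players, this is the original condition.
The belief may be wrong, and it may put weight on implausible and even on dominated actions.
We call it \emph{cautious} if it does not rule out any plausible action.
The \emph{essential set} of a game consists of the actions that have positive probability in some Nash equilibrium.

Our main result, \Cref{thm:main}, has no genericity assumption and allows any number of players.
It concerns classes of games that are closed under taking subgames, cloning actions, and adding bilateral transfers.
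If every game in such a class is strategically equivalent to a zero-sum polymatrix game, then the essential set is the only solution concept that satisfies inheritance and cautious rationality.
Otherwise, no solution concept satisfies even inheritance and rationality.
In particular, the two axioms characterize the essential set on the class of all two-player zero-sum games.

\Cref{sec:polymatrix} considers a single zero-sum polymatrix game and its subgames.
A minimax argument shows that the beliefs held in different subgames can be averaged to an equilibrium (\Cref{lem:averaging}).
As a consequence, the theorem of Brandl and Brandt holds for almost all such games, whatever the number of players, and fails whenever some subgame has two equilibria (\Cref{cor:unique}).
Hence, genericity cannot simply be deleted from their statement.
Agreement of beliefs cannot be dropped either (\Cref{ex:agreement}).
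\Cref{sec:general} proves the main result and shows that caution cannot be replaced by any condition that only looks at a player's own incentives.
\Cref{sec:symmetric} treats symmetric zero-sum games without assuming unique equilibria, and \Cref{sec:continuous} treats two-player games with compact action spaces.

Our proofs are best compared with those of \citet{BrBr26}.
For two players, they delete the implausible actions of one player at a time, which yields the two halves of an equilibrium.
This gives the two-player case of \Cref{thm:selection}(i), even without zero-sum payoffs.
With three players, this reasoning breaks down, and so does its conclusion outside the zero-sum class (\Cref{ex:feedback}).
For symmetric games, they use a parity argument that needs unique equilibria.
\Cref{lem:averaging} replaces both arguments in the zero-sum case.
Unlike their theorem, our main result compares a game with larger games.
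This can be avoided at the price of stronger axioms (\Cref{cor:ssp}).

Enlarging a game in order to force a conclusion about it is a known technique.
\Citet{NPRV96} used it to show that no proper refinement of Nash equilibrium is nonempty, utility maximizing, and consistent in the sense of \citet{PeTi96}.
Other characterizations that relate different games include those of \citet{BrBr19,BrBr24} and \citet{Bran26}.
Essential actions in matrix games were studied by \citet{BKS50}.
\Citet{DuLa99} introduced and axiomatized the essential set for symmetric zero-sum games, where it generalizes the bipartisan set of a tournament \citep{LLL93}.
\Citet{Brandt26} recently characterized the bipartisan set by inheritance and local reversal symmetry.
His proof also uses larger tournaments and the minimax theorem, but it is specific to tournaments, whose equilibria are unique.

\section{The Model}\label{sec:model}

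Fix a number $n\ge2$ of players.
A game $G$ consists of nonempty, finite, pairwise disjoint action sets $S_1,\dots,S_n$ and payoff functions $u_i\colon S_1\times\dots\times S_n\to\mathbb R$.
We write $S=S_1\cup\dots\cup S_n$.
A \emph{block} is a set $E\subseteq S$ such that $E_i=E\cap S_i$ is nonempty for every $i$, and the subgame $G_E$ is the restriction of $G$ to $E$.
Its mixed strategy profiles form the set
\[
\Delta(E)=\Bigl\{x\in\mathbb R_+^S\colon \supp(x)\subseteq E\text{ and }\sum_{a\in E_i}x_a=1\text{ for all }i\Bigr\}.
\]
For $a\in S_i$, let $U_a(x)$ be the expected payoff of player $i$ from $a$ when the others play according to $x$.
The set $\br_E(x)$ contains, for each $i$, the actions that maximize $U_a(x)$ over $E_i$.
A profile $x\in\Delta(E)$ is an \emph{equilibrium} of $G_E$ if $\supp(x)\subseteq\br_E(x)$, and it is \emph{quasi-strict} if equality holds.
The \emph{essential set} $\es(G)$ is the union of the supports of all equilibria of $G$.

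A game is \emph{zero-sum} if $\sum_iu_i=0$.
It is a \emph{polymatrix game} if $u_i(s)=\sum_{j\ne i}u_{ij}(s_i,s_j)$ for some functions $u_{ij}$.
It is a \emph{transfer game} if these can be chosen with $u_{ij}(s_i,s_j)=-u_{ji}(s_j,s_i)$, in which case we say that $j$ pays $i$ the amount $u_{ij}(s_i,s_j)$.
Two games with the same actions are \emph{strategically equivalent} if, for each $i$, the difference of their payoff functions for $i$ does not depend on $s_i$.
Such games have the same best responses.
We denote by $\cZ$ the class of games that are strategically equivalent to a zero-sum polymatrix game.
For $n=2$, it contains all zero-sum games.

Let $\cD$ be a class of games that is closed under taking subgames.
A \emph{solution concept on $\cD$} assigns to each $G\in\cD$ a block $f(G)$ of plausible actions.
It need not be invariant under renaming actions.
If $\cD$ consists of the subgames of one game $G$, we speak of a solution concept \emph{for $G$} and write $f(E)$ for $f(G_E)$.
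The axioms require the following of every $G\in\cD$ and every block $E$ of $G$.
\begin{align}
&f(G)\subseteq E\text{ implies }f(G)\subseteq f(G_E).\tag{inheritance}\\
&f(G)\subseteq\br_S(x)\text{ for some }x\in\Delta(S).\tag{rationality}\\
&f(G)\subseteq\br_S(x)\cap\supp(x)\text{ for some }x\in\Delta(S).\tag{cautious rationality}
\end{align}
The \emph{strong superset property} \citep{Bord79} is the stronger form of inheritance with conclusion $f(G)=f(G_E)$.

For two players, $x$ is just one belief for each player.
Rationality then says that both plausible sets are supports of strategies that are not strictly dominated \citep[Proposition~1]{Wein20}, which is the definition of \citet{BrBr26}.
Cautious rationality lies between this and admissibility, which would ask for a belief with full support.
For more players, rationality includes agreement about third parties.
It involves no real independence assumption in polymatrix games, where payoffs depend on a correlated belief only through its marginals.

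\section{Polymatrix Games}\label{sec:polymatrix}

We start with two lemmas on the structure of $\cZ$, which are largely known.
The first is related to results of \citet{MoVi78} for two players and of \citet{CaDa11} for polymatrix games.
Fix an action profile $r$, and define the commuting operators $\delta_ih(s)=h(s)-h(r_i,s_{-i})$.

\begin{lemma}\label{lem:structure}
For every game $G$, the following are equivalent.
\begin{enumerate}
\item $G\in\cZ$.
\item $\delta_i\delta_j(u_i+u_j)=0$ for all $i\ne j$.
\item $G$ is strategically equivalent to a transfer game.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $\delta_i\delta_j$ annihilates every function that is independent of $s_i$ or of $s_j$.
Thus, (ii) is invariant under strategic equivalence.
In a zero-sum polymatrix game, $u_i+u_j=-\sum_{k\ne i,j}u_k$ is a sum of such functions, so (i) implies (ii).

Assume (ii).
For distinct $i,j,k$, the operator $\delta_i\delta_j\delta_k$ annihilates $u_i+u_j$, $u_i+u_k$, and $u_j+u_k$, and hence $u_i$.
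Note that $1-\delta_j$ substitutes $r_j$ for $s_j$.
Applying $\prod_{j\ne i}(\delta_j+(1-\delta_j))$ to $\delta_iu_i$ and expanding therefore gives
\[
\delta_iu_i(s)=c_i(s_i)+\sum_{j\ne i}C_{ij}(s_i,s_j),
\]
where $c_i(s_i)=\delta_iu_i(s_i,r_{-i})$ and $C_{ij}(s_i,s_j)=\delta_i\delta_ju_i(s_i,s_j,r_{-ij})$.
By (ii), the functions $C_{ij}$ define a transfer game.
If, in addition, player $i+1$ (modulo $n$) pays $c_i(s_i)$ to player $i$ for each $i$, we obtain a transfer game that is strategically equivalent to $G$.
This proves (iii), which clearly implies (i).
\end{proof}

As far as best responses are concerned, we may thus assume for $G\in\cZ$ that
\[
U(x)=Mx\qquad\text{for a skew-symmetric matrix }M\in\mathbb R^{S\times S}.
\]
Here, $M_{ab}$ is the payment from $j$ to $i$ if $a\in S_i$ and $b\in S_j$ with $i\neq j$, and $M_{ab}=0$ if $a$ and $b$ belong to the same player.
The convexity statement in the next lemma is due to \citet{CaDa11}, and the two-player case of (ii) is due to \citet{BKS50}.

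\begin{lemma}\label{lem:essential}
Let $G\in\cZ$.
\begin{enumerate}
\item The set of equilibria is convex, and $\supp(y)\subseteq\br_S(x)$ for all equilibria $x$ and $y$.
\item There is a quasi-strict equilibrium, and every quasi-strict equilibrium has support $\es(G)$.
\end{enumerate}
On $\cZ$, the essential set satisfies the strong superset property and cautious rationality.
\end{lemma}
\begin{proof}
Let $V(x)=\sum_i\max_{a\in S_i}(Mx)_a$.
For $x,y\in\Delta(S)$, we have $y^tMx\le V(x)$, with equality if and only if $\supp(y)\subseteq\br_S(x)$.
Since $x^tMx=0$, the convex function $V$ is nonnegative on $\Delta(S)$, and its zeros are the equilibria.
These hence form a convex set.
For equilibria $x$ and $y$, the numbers $y^tMx$ and $x^tMy$ are nonpositive and sum to zero.
Thus, $y^tMx=V(x)$, which proves (i).

For (ii), we use a theorem of \citet{Tuck56}: for every skew-symmetric matrix $K$, there is a probability vector $\mu$ with $K\mu\le0$ such that $\mu_s>0$ whenever $(K\mu)_s=0$.
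Apply it to $K_{ss'}=\sum_{i,j}M_{s_is'_j}$, indexed by action profiles, and let $x\in\Delta(S)$ consist of the marginals of $\mu$.
Then $(K\mu)_s=\sum_i(Mx)_{s_i}$, so $V(x)\le0$ and $x$ is an equilibrium.
Every $a\in\br_S(x)$ is part of a profile $s$ of best responses.
For this profile, $(K\mu)_s=V(x)=0$, so $\mu_s>0$ and $x_a>0$.
Thus, $x$ is quasi-strict.
By (i), the support of any quasi-strict equilibrium contains that of every other equilibrium.

Finally, a quasi-strict equilibrium witnesses cautious rationality of $\es$, and it remains a quasi-strict equilibrium in every subgame that contains its support.
\end{proof}

Inheritance supplies a separate belief for each subgame that contains the plausible actions.
The following lemma, on which all our positive results for finite games rest, combines these beliefs into an equilibrium.

\begin{lemma}\label{lem:averaging}
Let $G\in\cZ$, and let $J$ be a block.
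For each block $E\supseteq J$, let $x^E\in\Delta(E)$ satisfy $J\subseteq\br_E(x^E)$, and let $P$ be the convex hull of those $x^E$ whose support is contained in $J$.
Then, $J\subseteq\br_S(x)$ for some $x\in P$.
If $J=\br_E(x^E)$ for all $E$, then $J=\br_S(x)$ for some $x\in P$.
\end{lemma}
\begin{proof}
The polytope $P$ contains $x^J$, which settles the case $J=S$.
Assume that $J\ne S$.
Choose $r_i\in J_i$ for each $i$, and define linear maps $g$ and $W$ by
\[
g_a(x)=(Mx)_a-(Mx)_{r_i}\quad\text{for }a\in S_i,
\qquad
W(x)=\sum_i(Mx)_{r_i}.
\]
Then $z^tg(x)=z^tMx-W(x)$ for all $z\in\Delta(S)$.
The vector $g(x^E)$ vanishes on $J$ and is nonpositive on $E$.
By linearity, $g(x)$ vanishes on $J$ for all $x\in P$.

Let $x\in P$, and let $y=x^E$ for any block $E\supseteq J$.
Since $\supp(x)\subseteq J$, we have $x^tg(x)=x^tg(y)=0$.
The first of these gives $W(x)=0$, and the second gives $W(y)=x^tMy$.
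By skew-symmetry,
\begin{equation}\label{eq:identity}
y^tg(x)=y^tMx=-x^tMy=-W(y)=y^tg(y).
\end{equation}

By the minimax theorem, there are $x\in P$, a probability vector $\lambda$ on $S\setminus J$, and $\tau\in\mathbb R$ such that
\[
g_a(x)\le\tau\le\sum_{b\in S\setminus J}\lambda_b\,g_b(z)
\qquad\text{for all }a\in S\setminus J\text{ and }z\in P.
\]
Taking $z=x$ shows that $g_a(x)=\tau$ for all $a\in D=\supp(\lambda)$.
Let $y=x^{J\cup D}$.
Then \eqref{eq:identity} reads
\[
\tau\sum_{a\in D}y_a=\sum_{a\in D}y_a\,g_a(y).
\]
If $y_a>0$ for some $a\in D$, then $\tau$ is a weighted average of the numbers $g_a(y)$ with $a\in D$.
Otherwise, $y\in P$, and $\tau\le\sum_{a\in D}\lambda_ag_a(y)$.
In both cases, $\tau\le\max_{a\in D}g_a(y)\le0$, so $J\subseteq\br_S(x)$.
If $J=\br_{J\cup D}(y)$, the maximum is negative, so $\tau<0$ and $J=\br_S(x)$.
\end{proof}

\begin{theorem}\label{thm:selection}
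Let $G\in\cZ$, and let $f$ be a solution concept for $G$ satisfying inheritance.
\begin{enumerate}
\item $f$ satisfies rationality if and only if every subgame $G_E$ has an equilibrium $x$ with $\supp(x)\subseteq f(E)\subseteq\br_E(x)$.
\item $f$ satisfies cautious rationality if and only if every subgame $G_E$ has an equilibrium $x$ with $\supp(x)=f(E)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both parts, the equilibrium $x$ is a belief of the required kind, which proves sufficiency.
For necessity, it is enough to consider the whole game, because subgames of $G$ belong to $\cZ$.
Let $J=f(S)$.
For each block $E\supseteq J$, inheritance and rationality give $x^E\in\Delta(E)$ with $J\subseteq f(E)\subseteq\br_E(x^E)$.
\Cref{lem:averaging} yields $x\in P$ with $\supp(x)\subseteq J\subseteq\br_S(x)$, and such an $x$ is an equilibrium.
Under cautious rationality, we can choose each $x^E$ with $J\subseteq f(E)\subseteq\supp(x^E)$.
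Then every element of $P$ has support exactly $J$.
\end{proof}

We can now determine for which games in $\cZ$ inheritance and rationality suffice on their own.

\begin{corollary}\label{cor:unique}
Let $G\in\cZ$.
Then, $\es$ is the only solution concept for $G$ satisfying inheritance and rationality if and only if every subgame of $G$ has a unique equilibrium.
The latter holds for Lebesgue-almost all zero-sum polymatrix games with given action sets.
\end{corollary}
\begin{proof}
If all subgames have unique equilibria, these are quasi-strict by \Cref{lem:essential}.
The inclusions in \Cref{thm:selection}(i) then force $f=\es$, and $\es$ satisfies both axioms.

We next prove the statement on almost all games by a standard monotonicity argument.\footnote{\Citet{Bail24} finds obstructions to generic uniqueness when strategies are unconstrained vectors. They do not arise for mixed strategies.}
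For $c\in\mathbb R^S$, let $G^c$ result from $G$ by letting player $i+1$ (modulo $n$) pay $c_{s_i}$ to player $i$ for each $i$.
Best responses in $G^c$ are determined by $Mx+c$.
If $x$ and $y$ are equilibria of $G^c_E$ and $G^{c'}_E$, then
\[
(x-y)^t(Mx+c)\ge0\qquad\text{and}\qquad(y-x)^t(My+c')\ge0.
\]
Adding these gives $(x-y)^t(c-c')\ge0$.
Fix $a\in E$ and all coordinates of $c$ except $c_a$.
The equilibrium probabilities of $a$ in $G^c_E$ form an interval, and the last inequality shows that the intervals for different values of $c_a$ have disjoint interiors.
So the interval is a point for all but countably many $c_a$.
The sets of parameters with multiple equilibria are semialgebraic and hence measurable.
By Fubini's theorem, all subgames of $G^c$ have unique equilibria for almost all $c$.
This holds for every $G$ in the vector space of zero-sum polymatrix games on $S$, and $G\mapsto G^c$ is a translation of that space.
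A second application of Fubini's theorem proves the statement.

Finally, suppose that some $G_E$ has equilibria $x\ne y$.
Choose $c^k\to0$ such that all subgames of each $G^{c^k}$ have unique equilibria.
Passing to a subsequence, we may assume that $E'\mapsto\es(G^{c^k}_{E'})$ is the same function $f$ for all $k$.
This function satisfies inheritance.
It also satisfies rationality for $G$, as witnessed by any limit point of the equilibria of $G^{c^k}_{E'}$.
Assume that $f(E)=\es(G_E)=J$, and let $z$ be the equilibrium of $G^{c^1}_E$, which is quasi-strict with support $J$.
By \Cref{lem:essential}, $x$ and $y$ are supported in $J$, and $M(x-y)$ is constant on each $J_i$.
Hence, $z+\varepsilon(x-y)$ is a second equilibrium of $G^{c^1}_E$ for small $\varepsilon>0$, a contradiction.
Thus, $f\ne\es$.
\end{proof}

The case $n=2$ contains the main theorem of \citet{BrBr26}.
For an arbitrary single game in $\cZ$, the essential set is obtained by strengthening both axioms.

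\begin{corollary}\label{cor:ssp}
Let $G\in\cZ$.
Then, $\es$ is the only solution concept $f$ for $G$ that satisfies the strong superset property and admits, for every block $E$, some $x\in\Delta(E)$ with $f(E)=\br_E(x)\subseteq\supp(x)$.
\end{corollary}
\begin{proof}
By \Cref{lem:essential}, $\es$ has both properties.
Conversely, let $J=f(S)$; subgames are treated in the same way.
For every block $E\supseteq J$, we have $J=f(E)=\br_E(x^E)\subseteq\supp(x^E)$ for some $x^E\in\Delta(E)$.
The second part of \Cref{lem:averaging} gives $x$ with $\supp(x)=J=\br_S(x)$, so $J=\es(G)$.
\end{proof}

Two examples show what is needed for three or more players.
In both, each player has two actions, called $0$ and $1$, and $y_i$ is the probability that player $i$ chooses $1$.
The first example shows that it is not enough for every group of $n-1$ players to share a belief.

\begin{example}\label{ex:agreement}
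Let $n\ge3$ be odd, and let player $i+1$ pay $s_is_{i+1}-s_{i+1}/n$ to player $i$, with indices modulo $n$.
In this transfer game $G$, the advantage of action $1$ for player $i$ is $y_{i+1}-y_{i-1}+1/n$.
The all-ones profile is a strict equilibrium and hence, by \Cref{lem:essential}, the only equilibrium.
Fix a player $k$, and set $y_{k+1+2m}=1-(m+\frac12)/n$ for $m=0,\dots,n-1$.
Since $n$ is odd, this defines a profile with full support, and all players except $k$ are indifferent at it.
Now let $f(G)=S$, and let $f=\es$ on all other games in $\cZ$.
Then $f$ satisfies inheritance, and in every game, any $n-1$ players have a shared cautious belief that makes all their plausible actions optimal.
Nevertheless, $f(G)$ contains actions that are not best responses to the equilibrium.
\end{example}

For two players, unique equilibria in all subgames yield the characterization even without zero-sum payoffs \citep{BrBr26}.
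The second example shows that this fails for three players.

\begin{example}\label{ex:feedback}
Consider the polymatrix game with
\[
u_1=s_1\bigl(s_2-\tfrac12\bigr),\qquad
u_2=s_2\bigl(s_3-\tfrac12\bigr),\qquad
u_3=s_3\bigl(\tfrac34-s_2-\tfrac12s_1\bigr).
\]
If player 2 or player 3 is restricted to one action, the subgame is solvable by iterated strict dominance.
Otherwise, these two players face a version of matching pennies, and every equilibrium has $y_3=\frac12$ and $y_2=\frac34-\frac12y_1$.
It follows that all subgames have unique equilibria, and that of the whole game is $y=(\frac12,\frac12,\frac12)$.
Let $J$ contain all actions except action $1$ of player 1.
Put $f(S)=J$, and let $f=\es$ on proper subgames.
Since $\es(G_J)=J$, inheritance holds.
So does cautious rationality, with the belief $y=(\frac34,\frac38,\frac12)$ in the whole game.
Yet $f(S)$ does not contain the support of an equilibrium.
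\end{example}

\section{General Games}\label{sec:general}

A class $\cD$ of $n$-player games is \emph{rich} if it is closed under the following three operations: passing to a subgame, adding a clone of an action, and adding the payoffs of a transfer game with the same action sets.
A clone is a new action that gives every player the same payoffs as the original one.
Examples of rich classes are the two-player zero-sum games, the transfer games, the zero-sum polymatrix games, $\cZ$, the $n$-player zero-sum games, and the class of all games.

Even with caution, \Cref{thm:selection} leaves room to break ties between equilibria.
In a rich class, this room disappears.
The reason is that an opponent can be offered a bet against any essential action.
The bet is never taken in equilibrium, but its presence forces the action to be played.

\begin{lemma}\label{lem:bet}
Let $\cD\subseteq\cZ$ be rich, $G\in\cD$, and $a\in\es(G)$.
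Then, $G$ is a subgame of some $G^+\in\cD$ such that $\es(G^+)=\es(G)$ and every equilibrium of $G^+$ assigns positive probability to $a$.
\end{lemma}
\begin{proof}
Let $x^*$ be a quasi-strict equilibrium of $G$, and let $\eta=x^*_a/2>0$.
Say that $a\in S_i$, and choose a player $j\ne i$ and an action $b\in\es(G)\cap S_j$.
Add a clone $d$ of $b$.
Then add the transfer game in which $i$ pays $j$ the amount $\eta-1$ if $(s_i,s_j)=(a,d)$, the amount $\eta$ if $s_i\ne a$ and $s_j=d$, and nothing otherwise.
The resulting game $G^+$ belongs to $\cD$, has $G$ as a subgame, and satisfies
\[
U_d(x)-U_b(x)=\eta-x_a
\]
for every profile $x$.
This difference is negative at $x^*$, so $x^*$ is a quasi-strict equilibrium of $G^+$ and $\es(G^+)=\es(G)$.
By \Cref{lem:essential}(i), $b$ is a best response to every equilibrium $x$ of $G^+$.
Hence, $x_a\ge\eta$.
\end{proof}

Outside $\cZ$, the same operations produce a contradiction.
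\Citet{BrBr26} give a $4\times3$ game on which inheritance and rationality are incompatible.
We follow the pattern of their example, but choose the payoffs so that it can be built from any game outside $\cZ$.

\begin{lemma}\label{lem:impossible}
If $\cD$ is rich and $\cD\not\subseteq\cZ$, then no solution concept on $\cD$ satisfies inheritance and rationality.
\end{lemma}
\begin{proof}
By \Cref{lem:structure}, $\cD$ contains a game in which two players $i$ and $j$ have actions $a_1,a_2$ and $b_1,b_2$, everybody else has one action, and the numbers $C_{k\ell}=(u_i+u_j)(a_k,b_\ell)$ satisfy
\[
\gamma=C_{11}-C_{12}-C_{21}+C_{22}\ne0.
\]
We suppress the other players.
After exchanging $a_1$ and $a_2$ if necessary, $\gamma>0$.
Add clones $a_3$ of $a_1$, $a_4$ of $a_2$, and $b_3$ of $b_1$.
There are then numbers $\alpha_k$ and $\beta_\ell$ such that $(u_i+u_j)(a_k,b_\ell)$ equals $\alpha_k+\beta_\ell+\gamma$ if $k$ and $\ell$ are both odd, and $\alpha_k+\beta_\ell$ otherwise.
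Consider
\[
(A,B)=\begin{pmatrix}
(2,14)&(-8,8)&(4,12)\\
(0,0)&(-6,6)&(-4,4)\\
(1,15)&(-5,5)&(4,12)\\
(4,-4)&(-7,7)&(6,-6)
\end{pmatrix}.
\]
Here, $A_{k\ell}+B_{k\ell}$ is $16$ if $k$ and $\ell$ are both odd, and $0$ otherwise.
A transfer between $i$ and $j$ can split $u_i+u_j$ in any way.
So $\cD$ contains a game with $u_i=\frac\gamma{16}A_{k\ell}+\beta_\ell$ and $u_j=\frac\gamma{16}B_{k\ell}+\alpha_k$, which has the same best responses as $(A,B)$.

Suppose that $f$ satisfies both axioms.
If an action $a$ is strictly dominated in the subgame on $E$, then $a\notin f(E)$ by rationality, and $f(E)\subseteq f(E\setminus\{a\})$ by inheritance.
Hence, plausible actions survive iterated strict dominance.
In the subgame without $a_4$, we can eliminate $a_2$, then $b_2$ and $b_3$, and then $a_3$, so the solution is $\{a_1,b_1\}$.
In the subgame without $a_3$, we can eliminate $a_1$, then $b_1$ and $b_3$, and then $a_4$, so the solution is $\{a_2,b_2\}$.
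By inheritance, both $b_1$ and $b_2$ are plausible in the subgame without $a_3$ and $a_4$.
There, their uniform mixture earns $(11,3)$ against $(a_1,a_2)$, while $b_3$ earns $(12,4)$.
Thus, no belief makes both $b_1$ and $b_2$ best responses, contradicting rationality.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $\cD$ be a rich class of $n$-player games.
\begin{enumerate}
\item If $\cD\subseteq\cZ$, then a solution concept $f$ on $\cD$ satisfies inheritance and cautious rationality if and only if $f=\es$.
\item If $\cD\not\subseteq\cZ$, then no solution concept on $\cD$ satisfies inheritance and rationality.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (ii) is \Cref{lem:impossible}.
For (i), $\es$ satisfies both axioms by \Cref{lem:essential}.
Conversely, let $f$ satisfy them.
By \Cref{thm:selection}(ii), $f$ returns the support of an equilibrium in every game, so $f(G)\subseteq\es(G)$.
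Let $a\in\es(G)$, and take $G^+$ from \Cref{lem:bet}.
Since $f(G^+)$ is the support of an equilibrium of $G^+$, we have
\[
a\in f(G^+)\subseteq\es(G^+)=\es(G)\subseteq S.
\]
Inheritance now gives $a\in f(G)$.
\end{proof}

Part (i) applies to all two-player zero-sum games and to all zero-sum polymatrix games.
Part (ii) applies to the class of all zero-sum games when $n\ge3$, since two players may then coordinate at the expense of a third.

In the following remarks, we consider the class of two-player zero-sum games and describe a game by the row player's payoff matrix.

\begin{remark}[Independence of the axioms]\label{rem:independence}
Selecting all actions satisfies inheritance but not rationality.
Selecting the best responses to uniform beliefs satisfies cautious rationality.
It differs from $\es$, and thus violates inheritance, because it selects the second row of
\[
\begin{pmatrix}0&0\\3&-1\end{pmatrix},
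\]
whose only essential row is the first.
Both solution concepts are taken from \citet{BrBr26}.

Caution cannot be omitted either.
Let $x$ be the equilibrium of $G$ with the smallest Euclidean norm, and define $f^*(G)=\br_S(x)$.
Then $f^*$ satisfies rationality and is invariant under renaming actions.
It also satisfies the strong superset property.
Indeed, let $f^*(G)\subseteq E$, so that $x$ is an equilibrium of $G_E$, and suppose that $G_E$ has an equilibrium $y$ of smaller norm.
For small $\varepsilon>0$, the profile $z=(1-\varepsilon)x+\varepsilon y$ is an equilibrium of $G_E$ with $\br_S(z)\subseteq\br_S(x)\subseteq E$.
So $z$ is an equilibrium of $G$ with smaller norm than $x$, a contradiction.
In the game above, $x$ consists of the strategies $(1,0)$ and $(\frac14,\frac34)$, so $f^*$ selects both rows and $f^*\ne\es$.
\end{remark}

\begin{remark}[Conditions on own incentives]\label{rem:own}
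Caution refers to the plausible actions of the opponent, and this cannot be avoided.
Consider any test that accepts or rejects a player's plausible set based only on that player's payoff matrix, and that is unaffected by adding a function of the opponent's action.
If $\es$ always passes the test, then so does $f^*$.

To see this, let $A$ be the row player's matrix, $q$ any belief, and $p$ the uniform distribution on the best responses to $q$.
Subtract $(p^tA)_b$ from each column $b$, and add $1$ to each column with $q_b=0$.
In the resulting zero-sum game, $(p,q)$ is a quasi-strict equilibrium.
Hence, the test accepts the set of all best responses to $q$, and likewise for the column player.
The sets returned by $f^*$ are of this form.
So no such test characterizes $\es$, even together with the strong superset property.
\end{remark}

\begin{remark}[Admissibility]
Strengthening caution to full-support beliefs leads to an impossibility.
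In
\[
\begin{pmatrix}0&1&2\\0&2&1\end{pmatrix},
\]
only the first column is plausible.
By inheritance, a plausible row stays plausible when either of the other columns is deleted.
But the first row is weakly dominated once the third column is deleted, and the second row once the second column is deleted.
\end{remark}

\section{Symmetric Games}\label{sec:symmetric}

A symmetric two-player zero-sum game is a skew-symmetric matrix $A\in\mathbb R^{X\times X}$.
As in \citet{BrBr26}, we now only consider subgames in which both players have the same actions, and a solution concept returns one nonempty subset of $X$.
The definitions of \Cref{sec:model} carry over by taking $n=1$, $S=X$, and $U(x)=Ax$.
Equilibria are then the optimal strategies, that is, the probability vectors $x$ with $Ax\le0$.

The proofs of \Cref{lem:essential}, \Cref{lem:averaging}, \Cref{thm:selection}, and \Cref{cor:ssp} use nothing about $M$ except skew-symmetry, and they do not need $n\ge2$.
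These results therefore hold for every symmetric zero-sum game.
In particular, \Cref{thm:selection}(i) extends the symmetric zero-sum characterization of Brandl and Brandt to games with multiple equilibria.

They deduce from their characterization that inheritance rules out all strict refinements of the bipartisan set.
We obtain the corresponding statements for the essential set.
A solution concept $f$ \emph{refines} $\es$ if $f\subseteq\es$ in every game.
A \emph{weak tournament} is a skew-symmetric matrix with entries in $\{-1,0,1\}$.

\begin{corollary}\label{cor:symmetric}
\leavevmode
\begin{enumerate}
\item On the class of all symmetric zero-sum games, $\es$ is the only refinement of $\es$ satisfying inheritance, and the only solution concept satisfying inheritance and cautious rationality.
The same holds on the subclass with integer payoffs.
\item On the class of weak tournaments, $\es$ is the only refinement of $\es$ satisfying the strong superset property.
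\end{enumerate}
\end{corollary}
\begin{proof}
Every refinement of $\es$ satisfies rationality, with a quasi-strict equilibrium as the belief.
If it also satisfies inheritance, then by \Cref{thm:selection}(i), it contains the support of an optimal strategy in every game.

For (i), inheritance and cautious rationality imply $f\subseteq\es$ by \Cref{thm:selection}(ii), so it suffices to consider a refinement $f$ satisfying inheritance.
Let $x^*$ be a quasi-strict equilibrium on $X$, let $a\in\es(X)$, and choose an integer $k>1/x^*_a$.
Add an action $d$ with $A_{da}=-k$ and $A_{db}=1$ for all $b\in X\setminus\{a\}$.
Since $(Ax^*)_d<0$, the strategy $x^*$ remains quasi-strict, and the essential set is unchanged.
Every optimal strategy $x$ of the new game has $x_d=0$ and $1-(k+1)x_a=(Ax)_d\le0$, so $x_a>0$.
Thus, $a\in f(X\cup\{d\})\subseteq X$, and inheritance gives $a\in f(X)$.

For (ii), let $f$ be a refinement with the strong superset property, let $J=\es(X)$, and let $K=f(X)$.
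Then $f(J)=K$ and $\es(J)=J$.
By \Cref{lem:essential}, the optimal strategies on $J$ form the polytope $Q=\{x\in\Delta(J)\colon(Ax)_b=0\text{ for all }b\in J\}$.
Suppose that there is $a\in J\setminus K$, and choose a vertex $y$ of $Q$ with $y_a>0$.
No other $z\in Q$ has $\supp(z)\subseteq\supp(y)$, since $y\pm\varepsilon(y-z)$ would then belong to $Q$ for small $\varepsilon>0$.
Add to $J$ an action $d$ with $A_{da}=-1$, with $A_{db}=1$ for $b\in K\setminus\supp(y)$, and with $A_{db}=0$ otherwise.
Because $(Ay)_d=-y_a<0$, any point of $Q$ with support $J$ that is close enough to $y$ is a quasi-strict equilibrium of the new game.
Hence, $f(J\cup\{d\})\subseteq J$, and the strong superset property gives $f(J\cup\{d\})=K$.
So the new game has an optimal strategy $z$ with $\supp(z)\subseteq K$.
Then $z\in Q$ and $z_a=0$, and $(Az)_d\le0$ forces $\supp(z)\subseteq\supp(y)$.
Thus, $z=y$, contradicting $y_a>0$.
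\end{proof}

In (ii), inheritance would not be enough.

\begin{example}
Say that $c$ beats $a$ if $A_{ca}=1$.
Unbeaten actions are optimal strategies and hence essential.
Call a weak tournament \emph{special} if it has exactly two essential actions and exactly one unbeaten action.
An instance is given by three actions where $b$ beats $c$, $c$ beats $a$, and $a$ ties with $b$.
Let $f$ return the unbeaten action in special weak tournaments and $\es$ otherwise.
This is a strict refinement of $\es$, and we check that it satisfies inheritance.

Let $f(X)\subseteq Y\subseteq X$.
If $X$ is special, its unbeaten action is unbeaten in $Y$ and so belongs to $f(Y)$.
If $X$ is not special, then $\es(Y)=\es(X)$, and it suffices to show that $Y$ is not special.
Suppose that it is, with $\es(Y)=\{a,b\}$ and $b$ unbeaten in $Y$.
Let $x^*$ be a quasi-strict equilibrium on $X$.
The actions $a$ and $b$ tie, so $a$ is beaten by an inessential action $c$, and $(Ax^*)_c<0$ implies $x^*_a<x^*_b$.
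An action of $X$ that beats $b$ would give the opposite inequality.
Hence, $b$ is the only unbeaten action of $X$, and $X$ is special, a contradiction.
\end{example}

\section{Continuous Games}\label{sec:continuous}

For two players, the characterization does not depend on finiteness.
A \emph{continuous zero-sum game} $G$ consists of nonempty compact metric spaces $S$ and $T$ and a continuous payoff function $A\colon S\times T\to\mathbb R$ for the row player.
Subgames and solutions are pairs of nonempty closed subsets, and strategies and beliefs are Borel probability measures, to which $A$ is extended by integration.
The axioms are as before.
We let $\es(G)$ consist, for each player, of the closure of the union of the supports of all optimal strategies.

\begin{theorem}\label{thm:continuous}
A solution concept $f$ on the class of continuous zero-sum games satisfies inheritance and cautious rationality if and only if $f=\es$.
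\end{theorem}
\begin{proof}
Optimal strategies exist \citep{Glic52}, and by continuity, the support of an optimal strategy consists of best responses to every optimal strategy of the opponent.
Since $S$ and $T$ are separable, countable mixtures of optimal strategies yield an equilibrium $(p^*,q^*)$ whose supports are $\es(G)$.
It witnesses cautious rationality of $\es$.
It also remains an equilibrium in every subgame containing its supports, which gives inheritance.

Conversely, let $f$ satisfy both axioms, and let $f(G)=(S',T')$.
We first use the one-sided reductions of \citet{BrBr26}.
Inheritance and cautious rationality in the subgame on $(S,T')$ give a belief $q$ with support exactly $T'$ to which all actions in $S'$ are best responses in $S$.
The subgame on $(S',T)$ gives a corresponding belief $p$ with support $S'$.
Thus, in every game, $f$ returns the supports of an equilibrium, and $f(G)\subseteq\es(G)$.

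Now let $a\in\supp(p^*)$ and $\varepsilon>0$.
Define $\varphi(s)=\max\{0,\varepsilon-\operatorname{dist}(s,a)\}$ and $\eta=\frac12\int\varphi\,\mathrm dp^*>0$.
Let $G^+$ arise from $G$ by adding an isolated column $d$ with
\[
A(s,d)=A(s,q^*)+\varphi(s)-\eta.
\]
If $v$ is the value of $G$, then $A(p^*,d)=v+\eta$.
Hence, $(p^*,q^*)$ is an equilibrium of $G^+$, and $d$ is not in the support of any optimal strategy.
So $f(G^+)\subseteq(S,T)$, and $f(G^+)\subseteq f(G)$ by inheritance.
The row component of $f(G^+)$ is the support of an optimal strategy $p$ of $G^+$.
From $A(p,q^*)=v\le A(p,d)$, we get $\int\varphi\,\mathrm dp\ge\eta$.
Therefore, $S'$ contains a point within distance $\varepsilon$ of $a$.
As $\varepsilon$ was arbitrary and $S'$ is closed, $a\in S'$.
Exchanging the roles of the players completes the proof.
\end{proof}

The proof of \Cref{lem:averaging} uses that there are finitely many subgames, and we leave open whether \Cref{thm:continuous} extends to continuous polymatrix games with more than two players.

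\end{document}
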